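\documentclass[aps,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}

\newcommand{\Si}{\mathrm{Si}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{EXACT BOUNDS ON SILICON-BORON DEMIXING IN NETWORK MODELS OF A
SODIUM BOROSILICATE GLASS-FORMER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use exact methods of statistical mechanics to determine when the
coordination chemistry of a borosilicate liquid can separate boron from
silicon. A nanoscale separation in 3Na$_2$O-B$_2$O$_3$-6SiO$_2$ has been
inferred from {\it ab initio} simulations because $S_{\rm SiB}(q)$ does not
vanish at small $q$. Since a random mixture has the same property, we derive
a quantitative criterion instead. For structural units on an arbitrary fixed
network, the unit energies define an angle $\Theta$. We prove that for
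$\Theta<\pi$ the concentration fluctuations exceed those of an ideal mixture
by at most the factor $\pi/(\pi-\Theta)$, at every wave-vector and every Si:B
ratio. This factor is attained at $\Theta=\pi/2$ and is always optimal to
within a factor $\pi/2$. It follows that units with two, three, or four
bridging oxygens never demix on their own, whatever their energies and the
temperature, whereas four consecutive bridge numbers can suffice. We extend
the bound to explicit ranges of pair and linkage energies. The published
populations for the above composition give $\Theta=\pi/2$, so that in the
model at least half of the ideal free energy cost of a boron-rich domain
survives.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Sodium borosilicates are used for laboratory ware, insulating fibers, and the
storage of nuclear waste. Their durability depends on how well the two network
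formers are mixed, and part of the ternary diagram is occupied by a metastable
miscibility gap~\cite{Haller}. Boron also changes its coordination with
temperature and composition, and each such change alters the number of
bridging oxygens on other cations. Can this chemistry by itself drive boron and
silicon apart?

Nuclear magnetic resonance has provided the populations of the structural
units~\cite{Dell} and of the Si-O-Si, Si-O-B, and B-O-B linkages~\cite{Du}.
Pedesseau, Ispas, and Kob studied the composition
3Na$_2$O-B$_2$O$_3$-6SiO$_2$ (NBS) by {\it ab initio}
simulations~\cite{PartI,PartII}. They found that the conversion of $^{[3]}$B
into $^{[4]}$B involves the silicate matrix. From the nonzero value of the
partial structure factor $S_{\rm SiB}(q)$ at small $q$ they also concluded
that Si and B separate weakly on the nanometer scale. Effective potentials
now give access to larger samples~\cite{SHIK}, but a simulation does not by
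itself tell how large a fluctuation the speciation can account for.

Statistical models predict the populations of the units over wide ranges of
composition~\cite{Smedskjaer,Bodker,Kerner}, but they are not designed to give
spatial correlations. Immiscibility and linkage statistics in silicates have
been treated in Flory-type and quasi-chemical
approximations~\cite{Corrales,Lee}, whose error on a network with rings is
not controlled.

Exact results exist in another context. Extending the monomer-dimer theorem of
Heilmann and Lieb~\cite{HL}, Wagner located the zeros of partition functions
of subgraphs with degree-dependent weights~\cite{Wagner} (see also
Ref.~\cite{LRS}). Zero-free regions are known to bound
correlations~\cite{AASV,CLV}. Recently Chen, Chen, and Zhang~\cite{CCZ},
using a coupling due to Chen and Gu~\cite{CG}, showed that for log-concave
weights the variance of a sum of functions of the degrees is at most twice the
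sum of the variances. This is the closest result that we know. It does not
settle our question, because the weights of the borate units are far from
log-concave, so that it fails to cover the boron-rich compositions that a
separation would produce.

Our goal is a criterion for miscibility that needs no log-concavity, no
mean-field approximation, and no knowledge of the ring structure. We obtain it
by applying the tools of Refs.~\cite{Wagner,AASV} to the relative phase of two
polynomials, one for each network former. To our knowledge this criterion, the
resulting distinction between three and four bridge numbers, and the extension
to linkage energies are new. All results are analytical, and the numerical
input is taken from Refs.~\cite{PartI,PartII}.

Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:fluct} we prove
the bound and examine its sharpness, and in Sec.~\ref{sec:int} we add
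interactions between the units. Section~\ref{sec:nbs} treats the NBS
composition and Sec.~\ref{sec:sum} gives a summary.

\section{\label{sec:model}Model details}

We consider $M$ sites at fixed positions ${\bf r}_i$, each occupied by Si
($\sigma_i=0$) or B ($\sigma_i=1$). Two sites that could share an oxygen are
joined by an edge $e$, and site $i$ has $d_i$ edges. This graph is arbitrary.
It may be disordered and contain rings of any size, and double edges represent
edge-sharing polyhedra. An edge either carries a bridging oxygen ($x_e=1$) or
is empty ($x_e=0$). Thus site $i$ has $n_i=\sum_{e\ni i}x_e$ bridges.

A structural unit consists of a cation, its share of the oxygens, and the
sodium that compensates its charge. Examples are Q$^{(n)}$, $^{[5]}$Si,
$^{[4]}$B, and $^{[3]}$B with or without non-bridging oxygens. Let
$f_\alpha(n)\ge0$ be the sum of the Boltzmann factors of all units of species
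$\alpha$ that have $n$ bridges, at given temperature and chemical potential of
Na$_2$O. The partition function is
\begin{equation}
Z(h)=\sum_{x,\sigma}\ \prod_e\lambda_e^{x_e}\,
\prod_i e^{h_i\sigma_i}f_{\sigma_i}(n_i),
\label{eq:Z}
\end{equation}
where $f_0=f_\Si$ and $f_1=f_\B$. The activities $\lambda_e>0$ are arbitrary
and can represent the strain of a bridge. The fields $h_i$ are the Si-B
exchange potentials in units of $k_BT$. We assume that some configuration has
positive weight.

Equation~(\ref{eq:Z}) contains all equilibria between the units. These include
the conversion of $^{[3]}$B into $^{[4]}$B by a non-bridging oxygen and the
route via $^{[5]}$Si proposed in Ref.~\cite{PartI}. The units are correlated
because every bridge has two ends. The ensemble is open, as is appropriate for
a part of a macroscopic liquid. We write
\begin{equation}
c_i=\av{\sigma_i},\quad c=\frac1M\sum_ic_i,\quad
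C_{ij}=\av{\sigma_i\sigma_j}-c_ic_j .
\end{equation}

\section{\label{sec:fluct}Concentration fluctuations}

In this section we first identify the quantity that measures demixing. We
then bound it in terms of the weights $f_\alpha$ and discuss the consequences.

\subsection{\label{sec:sq}Structure factors}

The content of this subsection is a standard change of variables~\cite{BT} and
holds for any liquid. Let $\rho=\sum_je^{i{\bf q}\cdot{\bf r}_j}$ and
$\delta=\sum_j(\sigma_j-c)e^{i{\bf q}\cdot{\bf r}_j}$, with sums over the $M$
network formers. We define $S_{TT}=\av{|\rho|^2}/M$,
$S_{TC}=\re\av{\delta\rho^*}/M$, and $S_{CC}=\av{|\delta|^2}/M$. The densities
of B and Si are $c\rho+\delta$ and $(1-c)\rho-\delta$. With the normalization
of Ref.~\cite{PartI}, and $N$ the total number of atoms, this gives
\begin{equation}
S_{\rm SiB}=\frac{M}{2N}\left[c(1-c)S_{TT}+(1-2c)S_{TC}-S_{CC}\right].
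\label{eq:SiB}
\end{equation}

Suppose that exactly $cM$ boron atoms are distributed at random over arbitrary
positions. Then $S_{TC}=0$ and $C_{ij}=-c(1-c)/(M-1)$ for $i\ne j$, so that
\begin{equation}
S_{\rm SiB}(q)=-\frac{M}{2N}\,\frac{M}{M-1}\,c(1-c)\,[1-S_{TT}(q)].
\label{eq:random}
\end{equation}
For the samples of Ref.~\cite{PartI} ($N=320$, $M=80$, $c=1/4$) this equals
$-0.024\,[1-S_{TT}(q)]$. Hence a nonzero $S_{\rm SiB}$ at small $q$ does not
imply phase separation. One has to compare $S_{CC}$ with its ideal value
$c(1-c)$.

\subsection{\label{sec:main}Phase lag and bound on the correlations}

For a site with $d$ edges we define the speciation polynomials
\begin{equation}
P_\alpha(z)=\sum_{n=0}^d\binom dn f_\alpha(n)z^n,\qquad\alpha=\Si,\B .
\end{equation}
Let $H$ be the half-plane $\re z>0$. We call a polynomial {\it stable} if it
does not vanish when all its variables lie in $H$. If $P_\B$ and $P_\Si$ are
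stable, their {\it phase lag} is
\begin{equation}
\Theta=\sup_{z\in H}\left|\arg\frac{P_\B(z)}{P_\Si(z)}\right| .
\label{eq:Theta}
\end{equation}
Here the argument is the continuous branch that vanishes for $z>0$. It is a
bounded harmonic function, so the supremum can be evaluated on the imaginary
axis. If several values of $d$ occur, we take the largest lag.

Our main result is the following. {\it If the speciation polynomials are
stable and $\Theta<\pi$, then for every network, all $\lambda_e>0$, all real
$h$, and every site $i$,}
\begin{equation}
\sum_{j}|C_{ij}|\le\Lambda\,c_i(1-c_i),\qquad
\Lambda=\frac{\pi}{\pi-\Theta}.
\label{eq:main}
\end{equation}
The proof has three steps.

{\it (i) Contraction.} Let each node of a finite graph carry a polynomial with
one variable $z_e$ for each incident edge, of degree at most one in each
variable. For a configuration $x$ of the edges, take from every node the
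coefficient of $\prod_e z_e^{x_e}$ and multiply these coefficients. We call
the sum over $x$ the contraction. Suppose that the coefficients are
holomorphic in $h$ on a connected open set $U$, and that all polynomials are
stable for $h\in U$. We claim that the contraction either has no zero in $U$
or vanishes identically.

This is a form of Wagner's theorem~\cite{Wagner}, and we prove it by the
method of Asano~\cite{Asano}. Asano's lemma states that if $A+Bu+Cu'+Duu'$ has
no zero for $|u|,|u'|<1$, then $A+Du$ has none for $|u|<1$. At each node we
substitute $z=(1-u)/(1+u)$ for each variable and multiply by $1+u$. The
product over the nodes has two variables $u,u'$ for each edge, and no zero in
the open unit polydisc. We apply the lemma to one edge after the other. It
maps $(1+u)(1+u')$ and $(1-u)(1-u')$ to $1+u$, and the two mixed products to
$1-u$. Now let all remaining variables tend to 1 from below. Terms in which
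the two ends of an edge disagree disappear, and we obtain the contraction
times a power of 2. The convergence is locally uniform in $h$. By Hurwitz's
theorem such a limit of zero-free functions is zero-free or identically zero,
which proves the claim.

{\it (ii) Complex fields.} The function $Z(h)$ is the contraction of
\begin{equation}
G_i=\sum_x\left[f_\Si(n_i)+e^{h_i}f_\B(n_i)\right]
\prod_{e\ni i}\left(\sqrt{\lambda_e}\,z_e\right)^{x_e},
\end{equation}
where the sum runs over the states of the edges at $i$. Let $U$ be the set on
which $|\im h_i|<\pi-\Theta$ for all $i$. For $h\in U$ and $z\in H$, the
argument of $e^{h_i}P_\B/P_\Si$ lies strictly between $-\pi$ and $\pi$. Thus
$P_\Si+e^{h_i}P_\B$ is stable. The Grace-Walsh-Szeg\H{o} theorem~\cite{RS}
states that every value that a symmetric multi-affine polynomial takes on
$H^d$ is also taken at a point $(z,\dots,z)$ with $z\in H$. Applied in the
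variables $\sqrt{\lambda_e}z_e$, it shows that $G_i$ is stable. Since
$Z(0)>0$, step (i) gives $Z\ne0$ on $U$.

{\it (iii) Correlations.} We use the Schwarz lemma as in Ref.~\cite{AASV}. We
fix real $h$ and a site with $0<c_i<1$, since otherwise there is nothing to
prove. Write $Z=Z_0+e^{h_i}Z_1$, where $Z_0$ and $Z_1$ depend on the other
fields. Hurwitz's theorem, with $\re h_i\to\mp\infty$, shows that neither
vanishes on $U$. As $h_i$ runs over its strip, $-e^{-h_i}$ takes all nonzero
values whose principal argument exceeds $\Theta$ in modulus. The ratio
$Z_1/Z_0$ must avoid these values, so $\psi=\ln(Z_1/Z_0)$ is holomorphic with
$|\im\psi|\le\Theta$.

For $j\ne i$ replace $h_j$ by $h_j+\zeta\operatorname{sgn}C_{ij}$. Then
$\psi(\zeta)$ is defined for $|\im\zeta|<\pi-\Theta$, $\psi(0)$ is real, and
\begin{equation}
\psi'(0)=\frac{1}{c_i(1-c_i)}\sum_{j\ne i}|C_{ij}| .
\end{equation}
The function $\tanh(\pi\zeta/4b)$ maps the strip $|\im\zeta|<b$ onto the unit
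disc. Applying it to $\zeta$ and to $\psi-\psi(0)$, we find from the Schwarz
lemma that $|\psi'(0)|\le\Theta/(\pi-\Theta)=\Lambda-1$. (For $\Theta=0$,
$\psi$ is constant.) Adding the term $j=i$ proves Eq.~(\ref{eq:main}).

In the model, $S_{CC}$ is the sum of a thermal part
$\tilde S_{CC}=M^{-1}\sum_{jk}C_{jk}e^{i{\bf q}\cdot({\bf r}_j-{\bf r}_k)}$
and the static part $M^{-1}|\av\delta|^2$. The latter reflects only the
inequivalence of the sites of the given network. Since the average of
$c_i(1-c_i)$ is at most $c(1-c)$, Eq.~(\ref{eq:main}) gives for all ${\bf q}$
\begin{equation}
\tilde S_{CC}({\bf q})\le\Lambda\,c(1-c).
\label{eq:SCC}
\end{equation}
If all $c_i$ are equal, then $S_{CC}=\tilde S_{CC}$ and we also have
$S_{CC}\ge(2-\Lambda)c(1-c)$.

\subsection{\label{sec:domains}Boron-rich domains}

For a uniform field, $dc/dh=\tilde S_{CC}(0)\le\Lambda/4$ independently of
$M$. Therefore $c(h)$ cannot develop a jump in the thermodynamic limit, and
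two phases with different boron content cannot coexist.

Because Eq.~(\ref{eq:main}) holds for all fields, it also controls finite
domains. Consider any set of $L$ sites, let $X$ be its boron fraction, and let
$\bar c=\av X$. We add a field $t$ on this set and denote the new mean by
$m(t)$. Equation~(\ref{eq:main}) gives $m'\le\Lambda m(1-m)$, and hence
$m(t)\le\bar ce^{\Lambda t}/(1-\bar c+\bar ce^{\Lambda t})$ for $t\ge0$. A
second integration yields
\begin{equation}
\ln\av{e^{tLX}}\le\frac L\Lambda\ln\left(1-\bar c+\bar ce^{\Lambda t}\right).
\end{equation}
Using Markov's inequality and optimizing over $t$, we obtain for $y>\bar c$
\begin{gather}
{\rm Prob}(X\ge y)\le\exp[-L\,D(y,\bar c)/\Lambda],
\label{eq:domain}\\
D(y,\bar c)=y\ln\frac y{\bar c}+(1-y)\ln\frac{1-y}{1-\bar c}.\nonumber
\end{gather}
The quantity $k_BT\,LD$ is the free energy cost of the domain in an ideal
mixture. Thus at least the fraction $1-\Theta/\pi$ of this cost survives, for
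domains of any size and shape.

\subsection{\label{sec:three}Units with two, three, or four bridges}

Suppose that only units with $n=2,3,4$ occur, that $f_\alpha(3)>0$ for both
species, and that all $d_i\ge3$. This covers Q$^{(2)}$, Q$^{(3)}$, Q$^{(4)}$,
$^{[4]}$B, and $^{[3]}$B with at most one non-bridging oxygen. We define
$\gamma\ge0$ by
\begin{equation}
\gamma^2=\frac34\,
\frac{\left[\sqrt{f_\B(2)f_\Si(4)}-\sqrt{f_\B(4)f_\Si(2)}\right]^2}
{f_\B(3)f_\Si(3)} .
\end{equation}
{\it Then Eq.~(\ref{eq:main}) holds for all values of the weights, with}
\begin{equation}
\Lambda\le2\quad(\gamma\le1),\qquad\Lambda\le4\gamma\quad(\gamma>1).
\label{eq:three}
\end{equation}

To see this, let $a_n^\alpha$ be the coefficients of $P_\alpha$. The function
$P_\alpha/z^3=a_2^\alpha/z+a_3^\alpha+a_4^\alpha z$ has a positive real part
in $H$, so $P_\alpha$ is stable. At $z=it$ its argument $\theta_\alpha$
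satisfies $|\theta_\alpha|<\pi/2$ and
$\tan\theta_\alpha=(a_4^\alpha t-a_2^\alpha/t)/a_3^\alpha$. The inequality
between the arithmetic and geometric means gives
\begin{equation}
\tan\theta_\B\tan\theta_\Si\ge
-\frac{\left(\sqrt{a_2^\B a_4^\Si}-\sqrt{a_4^\B a_2^\Si}\right)^2}
{a_3^\B a_3^\Si}\ge-\gamma^2,
\end{equation}
where we used $\binom d2\binom d4\le\frac34\binom d3^2$. If $\gamma\le1$, then
$\cos(\theta_\B-\theta_\Si)\ge0$ and $\Theta\le\pi/2$. In general, whenever
the two angles have opposite signs, one of them is at most $\arctan\gamma$ in
modulus. Hence $\pi-\Theta\ge\arctan(1/\gamma)$, which is at least
$\pi/(4\gamma)$ for $\gamma\ge1$. This proves Eq.~(\ref{eq:three}).

We conclude that no choice of the energies of these units separates B from Si
on any fixed network at any positive temperature. Where a real liquid made of
these units does demix, the cause must lie outside Eq.~(\ref{eq:Z}), for
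instance in interactions between units or in changes of the packing.

\subsection{\label{sec:sharp}Sharpness of the bound}

For isolated pairs of sites with $P_\Si=1$ and $P_\B=z$ we have
$\Theta=\pi/2$. The two sites of a pair always hold the same species, so
Eq.~(\ref{eq:main}) is an equality with $\Lambda=2$.

Next take $d$ edges per site, $\lambda_e=1$, $h=0$, and
\begin{equation}
f_\B(n)=a^n,\qquad f_\Si(n)=a^{d-n},\qquad0<a\le1 .
\end{equation}
Then $P_\B=(1+az)^d$ and $P_\Si=(a+z)^d$. The lag is largest at $z=i$, where
it equals $\Theta=d\theta$ with $\cos\theta=2a/(1+a^2)$. The sum over $x_e$
gives a factor $1+a^2$ for equal neighbors and $2a$ for unequal ones. The
species therefore form an Ising ferromagnet with coupling $K$ given by
$e^{2K}=1/\cos\theta$.

On a long ring, $d=2$, the Ising susceptibility gives
\begin{equation}
\frac{S_{CC}(0)}{c(1-c)}=\frac1{\cos(\Theta/2)}\ge\frac2\pi\,\Lambda .
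\end{equation}
Thus for every $\Theta<\pi$ the factor $\Lambda$ is optimal to within $\pi/2$,
and no finite bound holds for all weights with $\Theta\le\pi$.

On the honeycomb lattice, $d=3$, the Ising model orders for
$e^{2K}>2+\sqrt3$~\cite{Baxter}, for example at $a=0.1$. So four consecutive
bridge numbers allow macroscopic demixing, while three do not.

\section{\label{sec:int}Interactions between the units}

So far the energy has been a sum over single units and bridges, with no
preference of a cation for the species of its neighbors. We now add such
preferences and give explicit ranges in which the liquid remains mixed.

\subsection{\label{sec:pair}Pair energies}

Up to a shift of the fields, any pair interaction between the species, of any
sign and range, has the form $-\frac12\sum_{i\ne j}J_{ij}\sigma_i\sigma_j$.
Let $\Delta$ be the difference between the largest and the smallest eigenvalue
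of $J/k_BT$. {\it If Eq.~(\ref{eq:main}) holds for all real $h$ at $J=0$, and
$\Delta<4/\Lambda$, then with the interaction}
\begin{equation}
\tilde S_{CC}({\bf q})\le\frac1{4/\Lambda-\Delta}.
\label{eq:pair}
\end{equation}

The proof follows the Gaussian decoupling of Ref.~\cite{BB}. Since
$\sigma_i^2=\sigma_i$, adding a multiple of the identity to $J/k_BT$ only
shifts the fields. We can thus replace it by a positive definite matrix $A$
whose norm is arbitrarily close to $\Delta$. Given $\sigma$, let $\phi$ be a
Gaussian vector with mean $A\sigma$ and covariance $A$. Its total covariance
is $A+ACA$, where $C$ now refers to the interacting system. Its density is
proportional to $e^{-V}$, with
\begin{equation}
V(\phi)=\tfrac12\,\phi\cdot A^{-1}\phi-\ln Z(h+\phi).
\end{equation}
By Eq.~(\ref{eq:main}), the Hessian of $V$ is at least $A^{-1}-\Lambda/4>0$ in
the sense of quadratic forms. The Brascamp-Lieb inequality~\cite{BL} bounds the
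covariance of $\phi$ by the mean inverse Hessian. Therefore
$A+ACA\le(A^{-1}-\Lambda/4)^{-1}$, that is, $C\le(4/\Lambda-A)^{-1}$. This
gives Eq.~(\ref{eq:pair}).

For the regular solution, $J_{ij}=J_0/M$, independent sites demix at
$k_BT_0=J_0/4$. Equation~(\ref{eq:pair}) excludes demixing whenever
$T>\Lambda T_0$. The isolated pairs of Sec.~\ref{sec:sharp} form $M/2$
variables with twice the coupling and demix at exactly $2T_0$, so this limit
is attained. For an energy $J$ between sites joined by an edge, with at most
$d$ edges per site, we have $\Delta\le2d|J|/k_BT$.

\subsection{\label{sec:link}Linkage energies}

The energies of Si-O-Si, Si-O-B, and B-O-B linkages act only when a bridge is
present, so they are not pair energies. Let every site have $d\ge2$ edges, with
a uniform activity. After absorbing a factor for each bridge end into
$f_\alpha(n)$, the weight of a bridge becomes
\begin{equation}
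1+\epsilon\,\tau_i\tau_j,\qquad\tau_i=2\sigma_i-1 .
\label{eq:link}
\end{equation}
Here $\epsilon=\tanh(W/4k_BT)$ and
$W=2E_{\rm SiOB}-E_{\rm SiOSi}-E_{\rm BOB}$. For $\mu>0$ we define
\begin{equation}
Q_\alpha(y)=\sum_{k=0}^d\binom dk f_\alpha(d-k)(y-\mu)^k .
\end{equation}
{\it Suppose that $Q_\B$ and $Q_\Si$ are stable with phase lag $\Theta_\mu$,
and that $\theta>0$ satisfies $\Theta_\mu+d\theta<\pi$. If}
\begin{equation}
|\epsilon|\le\left[1-(1+\mu)^{-2}\right]\tan^2(\theta/2),
\label{eq:window}
\end{equation}
{\it then Eq.~(\ref{eq:main}) holds with $\Theta=\Theta_\mu+d\theta$.}

For the proof we place an extra node on each edge and join it to each of its
two sites by two lines, with variables $y$ and $v$. The first transmits the
state of the edge and the second the species. Let $r=\tan(\theta/2)$ and
$\eta=\epsilon/r^2$. Site $i$ carries the polynomial
\begin{multline}
G_i=\sum_{\sigma_i}e^{h_i\sigma_i}
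\sum_Sf_{\sigma_i}(d-|S|)\prod_{e\in S}(y_e-\mu)\\
\times\prod_{e\ni i}\frac{(1+v_e)+\tau_ir(1-v_e)}2 ,
\end{multline}
where $S$ runs over the subsets of its edges, namely the empty ones. An extra
node carries
\begin{multline}
G_e=yy'(1+v)(1+v')+(1+\mu y)(1+\mu y')\\
\times\left[(1+v)(1+v')+\eta(1-v)(1-v')\right].
\end{multline}

Along one line, the contraction of $a+bz$ with $a'+b'z$ is $aa'+bb'$. The
$v$-lines thus turn $1+v$ into 1 and $1-v$ into $\tau_ir$. This reduces $G_e$
to $yy'+(1+\epsilon\tau_i\tau_j)(1+\mu y)(1+\mu y')$. On the $y$-lines, the
site factor 1 (bridge) gives 1 with $1+\mu y$ and 0 with $y$. The site factor
$y-\mu$ (empty edge) gives 0 and 1, respectively. The contraction is therefore
exactly the partition function with the bridge weights~(\ref{eq:link}).

It remains to check stability. For $v\in H$ the variable $s=(1-v)/(1+v)$ lies
in the unit disc. In $G_i$ the $v$-dependent factors do not vanish, and they
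multiply the B term relative to the Si term by $\prod_e(1+rs_e)/(1-rs_e)$.
Each of these $d$ factors has an argument of modulus at most
$2\arctan r=\theta$. As in step (ii), $G_i$ is therefore stable for
$|\im h_i|<\pi-\Theta_\mu-d\theta$.

A zero of $G_e$ would require $ww'=-1/(1+\eta ss')$, where $w=\mu+1/y$ and
$w'=\mu+1/y'$ have real parts larger than $\mu$. Since
$\cos^2[(a+b)/2]\ge\cos a\cos b$, we have
\begin{equation}
\re\sqrt{ww'}\ge\sqrt{\re w\,\re w'}>\mu .
\end{equation}
On the other hand, the real part of either square root of $-1/(1+\eta ss')$
has modulus
\begin{equation}
\left|\im(1+\eta ss')^{-1/2}\right|\le(1-|\eta|)^{-1/2}-1\le\mu,
\end{equation}
by the binomial series and Eq.~(\ref{eq:window}). So $G_e$ is stable, and
steps (i) and (iii) complete the proof.

Equations~(\ref{eq:SCC}), (\ref{eq:domain}), and (\ref{eq:pair}) carry over,
since they rest only on Eq.~(\ref{eq:main}). For $d=4$ and the units of
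Sec.~\ref{sec:three}, with $f_\alpha(4)>0$, the $Q_\alpha$ have degree at most
two and positive coefficients if $\mu$ is small. The argument given there then
yields $\Theta_\mu<\pi$. Hence for any such unit energies there is a range of
$W$ around zero in which every four-coordinated network remains mixed. For
example, if only $n=3,4$ occur and $f_\alpha(4)\ge4f_\alpha(3)$, then $\mu=1$
gives $\Theta_\mu\le\pi/2$. Any $\theta<\pi/8$ is allowed, and the range
includes $|W|\le0.11\,k_BT$.

\section{\label{sec:nbs}The NBS composition}

We now evaluate the bounds for the model~(\ref{eq:Z}) with $d\ge5$ edges per
site and a uniform field. Table~\ref{tab:pop} lists the populations of the
{\it ab initio} glass, which are reported to be close to those of the liquid
at 2200~K~\cite{PartII}.

\begin{table}[b]
\caption{\label{tab:pop}Fractions of Si ($s_n$) and B ($b_n$) with $n$
bridges, from Ref.~\cite{PartII}. Of the 63\% trigonal boron, 58\% is
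asymmetric and is assigned to $n=2$. The few non-bridging oxygens on $^{[4]}$B
and $^{[5]}$Si are neglected.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$ & 1 & 2 & 3 & 4 & 5\\ \hline
$s_n$ & 0.003 & 0.068 & 0.498 & 0.353 & 0.075\\
$b_n$ & 0 & 0.365 & 0.265 & 0.370 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{\label{sec:nbslag}Phase lag}

The rest of the network affects a site only through its number of bridges.
The coefficients of $P_\Si$ and $P_\B$ are therefore proportional to $u_ns_n$
and $u_nb_n$, with the same factors $u_n>0$ for both species. Since a rescaling
of $z$ does not change $\Theta$, only the ratios
$\kappa_n=u_{n-1}u_{n+1}/u_n^2$ matter. On a homogeneous tree $\kappa_n=1$,
which is the usual ideal law of mass action for the units. To allow for the
effect of rings we assume only that $\kappa_n\le2$.

The polynomial $P_\B/z^2$ is quadratic with positive coefficients, so its zeros
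have negative real parts. The same holds for the quartic $P_\Si/z$, because
the Routh-Hurwitz condition
\begin{equation}
\kappa_2\kappa_3\frac{s_1s_4}{s_2s_3}
+\kappa_3\kappa_4\frac{s_2s_5}{s_3s_4}<1
\end{equation}
is satisfied, the left side being below $0.25$. On the imaginary axis
$\re[P_\B(it)P_\Si(it)^*]\propto t^4(A_0+A_1t^2+A_2t^4)$, with
\begin{align}
A_0&=u_2^2(b_2s_2-\kappa_2b_3s_1)\ge0.0232\,u_2^2,\nonumber\\
A_1&=u_3^2[b_3s_3-\kappa_3(b_2s_4+b_4s_2)],\\
A_2&=u_4^2(b_4s_4-\kappa_4b_3s_5)\ge0.0908\,u_4^2.\nonumber
\end{align}
This expression is positive for $t\ne0$, since
\begin{equation}
A_1+2\sqrt{A_0A_2}\ge u_3^2\,(0.1319-0.0624\,\kappa_3)>0 .
\end{equation}
The phase difference tends to $\pi/2$ as $t\to0^+$ and always has a positive
cosine. Hence
\begin{equation}
\Theta=\pi/2,\qquad\Lambda=2 .
\end{equation}

With these weights the model is mixed at every Si:B ratio and on every
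network. At the density of Ref.~\cite{PartI}, a sphere of diameter 3~nm holds
about 280 network formers. By Eq.~(\ref{eq:domain}) with $\bar c=1/4$, the
probability that at least half of them are boron is below $3\times10^{-9}$.

For $d=5$, Eq.~(\ref{eq:pair}) shows that demixing by a nearest-neighbor pair
energy requires $|J|\ge0.2\,k_BT$, or 38~meV at 2200~K. For comparison, the
reported proportions of Si-O-Si, Si-O-B, and B-O-B are
$45:25:4$~\cite{PartII}, and random pairing of the same bridge ends gives
$44.7:25.6:3.7$. The quasi-chemical estimate of the mixing energy is
$\ln(4\cdot45\cdot4/25^2)=0.14$ in units of $k_BT$. This is only indicative,
since rounding of the three numbers alone allows values from $-0.04$ to
$0.31$.

\subsection{\label{sec:nbswindow}Range of the structure factor}

At the simulated composition the bound can be tightened with the results of
Refs.~\cite{CG,CCZ}. They apply on graphs without double edges if
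$f=f_\Si+e^hf_\B$ has no internal zeros and obeys $f(n)^2\ge f(n-1)f(n+1)$.
With $p_n=(1-c)s_n+cb_n$, this condition reads
\begin{equation}
\kappa_n\frac{p_{n-1}p_{n+1}}{p_n^2}\le\frac{n(d-n)}{(n+1)(d-n+1)} .
\label{eq:lc}
\end{equation}
For $n=2,3,4$ the population ratios are $0.05$, $0.26$, and $0.19$, and the
right side is at least $0.5$, $0.5$, and $0.4$. So Eq.~(\ref{eq:lc}) holds if
$\kappa_n\le1.8$. For boron alone, in contrast, $b_2b_4/b_3^2=1.9$, whereas the
right side is always below $3/4$. This is why the statements on all Si:B
ratios, on domains, and on pair energies require Eq.~(\ref{eq:main}).

The result that we use (Sec.~3 of Ref.~\cite{CCZ}) is the following. If $f$ is
log-concave and $f(0)>0$, the distributions conditioned on $n_i=k$ and on
$n_i=k+1$ can be coupled so that $\av{\sum_{j\ne i}|n_j-n_j'|}\le1$. On
families of real functions $\varphi_i(n_i)$ with zero mean, define
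\begin{equation}
({\cal T}\varphi)_i(k)=\sum_{j\ne i}\av{\varphi_j(n_j)\,|\,n_i=k}.
\end{equation}
This operator is symmetric for the scalar product
$\sum_i\av{\varphi_i\varphi_i'}$. By the coupling it does not increase the
norm $\max_{i,k}|\varphi_i(k+1)-\varphi_i(k)|$. Its eigenvalues thus lie in
$[-1,1]$, and
\begin{equation}
\Big|\sum_{i\ne j}\av{\varphi_i\varphi_j}\Big|\le\sum_i\av{\varphi_i^2}.
\label{eq:var}
\end{equation}
The upper bound contained here is the variance inequality of Ref.~\cite{CCZ}.
In our case $f(0)=0$, which follows by letting a small positive $f(0)$ tend to
zero.

Given all bridges, the $\sigma_i$ are independent, with mean
$g(n_i)=cb_{n_i}/p_{n_i}$. Hence $C_{ij}$ is the covariance of $g(n_i)$ and
$g(n_j)$ for $i\ne j$. We apply Eq.~(\ref{eq:var}) to the real and imaginary
parts of $[g(n_j)-c_j]e^{i{\bf q}\cdot{\bf r}_j}$ and add the results. If all
$c_i$ are equal, we obtain
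\begin{equation}
\left|\frac{S_{CC}({\bf q})}{c(1-c)}-1\right|\le
\frac c{1-c}\left(\sum_n\frac{b_n^2}{p_n}-1\right)\approx0.16 .
\label{eq:R}
\end{equation}
In this case $S_{TC}=0$, and Eq.~(\ref{eq:SiB}) gives for all ${\bf q}$
\begin{equation}
-0.028<S_{\rm SiB}-\tfrac3{128}S_{TT}<-0.019 .
\label{eq:range}
\end{equation}
Thus, wherever $S_{TT}$ is small, a model that provably does not demix
requires a nonzero $S_{\rm SiB}$.

Equation~(\ref{eq:R}) can be tested on simulation data. In the normalization of
Ref.~\cite{PartI}, and for this composition,
\begin{equation}
\frac{S_{CC}}{c(1-c)}=
\frac43\left(9S_{\rm BB}+S_{\rm SiSi}-12S_{\rm SiB}\right).
\end{equation}
A value clearly above 1.16 at small $q$ would show a clustering that the
speciation does not explain. We did not have the numerical partial structure
factors and have not carried out this test.

\section{\label{sec:sum}Summary}

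We have determined how far the equilibria between structural units can drive a
borosilicate network toward Si-B demixing. One angle, the phase lag of the two
speciation polynomials, bounds the concentration fluctuations at every
wave-vector, the probability of boron-rich domains, and the demixing
temperature in the presence of pair energies. The bounds hold on all networks,
and the factor $\pi/(\pi-\Theta)$ is optimal to within $\pi/2$. Units with two
to four bridges cannot demix for any values of their energies. On
four-coordinated networks this remains true in an explicit range of linkage
energies.

For NBS the published populations give $\Theta=\pi/2$, under the assumption on
$\kappa_n$ stated above. At the simulated composition, speciation on equivalent
sites moves $S_{CC}$ by at most about 16\% from its ideal value. The nonzero
$S_{\rm SiB}$ that was taken as evidence for a nanoscale separation is also a
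property of the mixed state.

These are equilibrium results for fixed cation positions and locally
compensated charges. They do not include changes of the packing, elastic
forces, or interactions that distinguish $^{[3]}$B from $^{[4]}$B, and they do
not address the dynamics. In particular they do not prove that the simulated
liquid is homogeneous. They give the level of fluctuations that has to be
exceeded before any further mechanism needs to be invoked.

\begin{thebibliography}{99}

\bibitem{Haller} W. Haller, D. H. Blackburn, F. E. Wagstaff, and
R. J. Charles, J. Am. Ceram. Soc. {\bf 53}, 34 (1970).

\bibitem{Dell} W. J. Dell, P. J. Bray, and S. Z. Xiao, J. Non-Cryst. Solids
{\bf 58}, 1 (1983).

\bibitem{Du} L.-S. Du and J. F. Stebbins, J. Phys. Chem. B {\bf 107}, 10063
(2003).

\bibitem{PartI} L. Pedesseau, S. Ispas, and W. Kob, {\it First principles
study of a sodium borosilicate glass-former I: The liquid state},
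arXiv:1408.4913.

\bibitem{PartII} L. Pedesseau, S. Ispas, and W. Kob, {\it First principles
study of a sodium borosilicate glass-former II: The glass state},
arXiv:1408.5014.

\bibitem{SHIK} S. Sundararaman, L. Huang, S. Ispas, and W. Kob, {\it New
interaction potentials for borate glasses with mixed network formers},
arXiv:1912.08943.

\bibitem{Smedskjaer} M. M. Smedskjaer, J. C. Mauro, R. E. Youngman,
C. L. Hogue, M. Potuzak, and Y. Yue, J. Phys. Chem. B {\bf 115}, 12930 (2011).

\bibitem{Bodker} M. S. B{\o}dker, S. S. S{\o}rensen, J. C. Mauro, and
M. M. Smedskjaer, Front. Mater. {\bf 6}, 175 (2019).

\bibitem{Kerner} R. Kerner, {\it Connectivity and rigidity in borosilicate
glasses}, arXiv:2606.16719.

\bibitem{Corrales} L. R. Corrales, in {\it Supercooled Liquids: Advances and
Novel Applications}, ACS Symposium Series 676 (American Chemical Society,
Washington, 1997), p.~140.

\bibitem{Lee} S. K. Lee and J. F. Stebbins, Am. Mineral. {\bf 84}, 937 (1999).

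\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190
(1972).

\bibitem{Wagner} D. G. Wagner, {\it Weighted enumeration of spanning subgraphs
with degree constraints}, arXiv:0803.1659.

\bibitem{LRS} J. L. Lebowitz, D. Ruelle, and E. R. Speer, {\it Location of the
Lee-Yang zeros and absence of phase transitions in some Ising spin systems},
arXiv:1204.0558.

\bibitem{AASV} Y. Alimohammadi, N. Anari, K. Shiragur, and T.-D. Vuong,
{\it Fractionally log-concave and sector-stable polynomials: Counting planar
matchings and more}, arXiv:2102.02708.

\bibitem{CLV} Z. Chen, K. Liu, and E. Vigoda, {\it Spectral independence via
stability and applications to Holant-type problems}, arXiv:2106.03366.

\bibitem{CCZ} X. Chen, Z. Chen, and X. Zhang, {\it Degree-free spectral
independence for log-concave Holant measures}, arXiv:2609.18835.

\bibitem{CG} Z. Chen and Y. Gu, {\it Fast sampling of $b$-matchings and
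$b$-edge covers}, arXiv:2304.14289.

\bibitem{BT} A. B. Bhatia and D. E. Thornton, Phys. Rev. B {\bf 2}, 3004
(1970).

\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970); D. Ruelle,
Phys. Rev. Lett. {\bf 26}, 303 (1971).

\bibitem{RS} Q. I. Rahman and G. Schmeisser, {\it Analytic Theory of
Polynomials} (Clarendon Press, Oxford, 2002).

\bibitem{Baxter} R. J. Baxter, {\it Exactly Solved Models in Statistical
Mechanics} (Academic Press, London, 1982).

\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. {\bf 276}, 2582
(2019).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366
(1976).

\end{thebibliography}

\end{document}
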